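\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\FF{{\mathbb F}}
\newcommand\GG{{\mathbb G}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\CC{{\mathbb C}}
\newcommand\TT{{\mathbb T}}
\newcommand\LL{{\mathbb L}}
\newcommand\Kb{{\bar K}}
\newcommand\cC{{\mathcal C}}
\newcommand\cG{{\mathcal G}}
\newcommand\cK{{\mathcal K}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cW{{\mathcal W}}
\newcommand\fo{{\mathfrak o}}
\newcommand\mot{{\mathsf M}}
\newcommand\sN{{\mathsf N}}
\newcommand\bn{{\mathbf n}}
\newcommand\sems{{\rm ss}}
\newcommand\dd{{\rm d}}
\newcommand\gen[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
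\DeclareMathOperator{\trdeg}{trdeg}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Prolongations and the coordinates of a period]{Prolongations and a lower bound for the transcendence degree of a period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nonzero period of a simple or pure abelian $t$-module of dimension $d$ and rank $r$ over $\overline{\FF_q(\theta)}$ has at least $d'/r'$ algebraically independent coordinates, where $d'$ and $r'$ are the parts of $d$ and $r$ prime to the characteristic $p$. For the tensor powers of the Carlitz module this is a theorem of Maurischat. Nothing is assumed about Galois images, endomorphisms or uniformizability. The bound extends to logarithms of algebraic points, to all abelian $t$-modules, and to arbitrary coefficient rings. It is attained for every $d$ if $r$ is a power of $p$, and it is asymptotically best possible for every $r$. The proof combines a local monodromy theorem for prolongations with a $p$-adic inequality for elementary divisors.
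\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A period of a $t$-module of dimension $d$ is a vector with $d$ coordinates, and it is a basic problem to decide how many of them are algebraically independent. Let $\FF_q$ be a finite field of characteristic $p$, let $K=\FF_q(\theta)$, let $\CC_\infty$ be the completed algebraic closure of $\FF_q(\!(1/\theta)\!)$, and let $\Kb$ be the algebraic closure of $K$ in $\CC_\infty$. By a \emph{logarithm} of a $t$-module $E$ over $\Kb$ we mean a vector $u\in\Lie(E)(\CC_\infty)$ with $\exp_E(u)\in E(\Kb)$. The periods are the logarithms with $\exp_E(u)=0$. We write $\Kb(u)$ for the field generated by the coordinates of $u$. For a positive rational number $w$ and a prime $\ell$, we denote the part of $w$ prime to $\ell$ by
\[ [w]_\ell=w\cdot|w|_\ell . \]

Linear relations between the coordinates are governed by Yu's sub-$t$-module theorem \cite{Yu}. For algebraic relations, the model result concerns the tensor powers $C^{\otimes n}$ of the Carlitz module \cite{AT}, which have dimension $n$ and rank $1$.

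\begin{thm}[{Maurischat, \cite[Thm.~8.1, Cor.~8.5]{Mau}}]\label{thm:maurischat}
If $u$ is a nonzero period of $C^{\otimes n}$, then $\trdeg_\Kb\Kb(u)=[n]_p$. In particular, the coordinates of $u$ are algebraically independent if $p\nmid n$.
\end{thm}

Its proof introduced the prolongations of a $t$-motive. They make all coordinates accessible to the criterion of Anderson, Brownawell and Papanikolas \cite{ABP} and to Papanikolas' theory \cite{Pap}; see also \cite{Mau2,NP}. The Galois groups of the prolongations of Drinfeld modules were determined by Namoijam \cite{Nam}, under a separability hypothesis. Maurischat and Namoijam \cite{MN} did the same for uniformizable abelian $t$-modules whose Galois image is open in the motivic Galois group, and deduced transcendence degrees for the coordinates of their periods. This openness can fail \cite{Fra}, and has to be verified case by case. Gezmi\c{s}, Huang and Tsui \cite{GHT} used \cite{MN} to extend Theorem~\ref{thm:maurischat} to the tensor powers of rank one Drinfeld modules over an arbitrary coefficient ring. For the tractable coordinates, which need no prolongation, there are also results for non-degenerate CM types \cite{BCPW} and for Carlitz twists of Drinfeld modules \cite{GN}.

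All these results rest on the determination of a Galois group. We show that the lower bound in Theorem~\ref{thm:maurischat} is a case of an inequality which holds for every abelian $t$-module and involves only dimensions and ranks.

\begin{thm}[see Thm.~\ref{thm:main}]\label{thm:intro}
Let $E$ be an abelian $t$-module over $\Kb$, and let $u$ be a logarithm which does not lie in the Lie algebra of a proper sub-$t$-module. If $E$ has a simple subquotient of dimension $d$ and rank $r$, then
\[ \trdeg_\Kb\Kb(u)\ \ge\ [d/r]_p . \]
In particular, every nonzero period of a pure $t$-module of weight $w$ has at least $[w]_p$ algebraically independent coordinates.
\end{thm}

The module $E$ need not be uniformizable or semisimple. If $t$ acts on $\Lie(E)$ as a scalar, the inequality also holds with any other prime in place of $p$. Both statements remain true for Anderson modules over an arbitrary coefficient ring (Theorem~\ref{thm:general-A}), and the case of rank one then contains the lower bound of \cite{GHT}.

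If the rank is a power of $p$, we recover the full conclusion of Maurischat's theorem. In large dimension this happens for no other rank.

\begin{thm}[see Cor.~\ref{cor:independence}]
Let $E$ be a simple or pure abelian $t$-module over $\Kb$ whose rank $r$ is a power of $p$ and whose dimension $d$ is prime to $p$. Then the $d$ coordinates of every nonzero logarithm of $E$ are algebraically independent over $\Kb$.

For every other pair $(r,d)$ with $d\ge(p+1)[r]_p$, some pure $t$-module of rank $r$ and dimension $d$ has a nonzero period with algebraically dependent coordinates.
\end{thm}

More precisely, let $\delta(r,d)$ be the least transcendence degree of a nonzero period of a pure $t$-module of rank $r$ and dimension $d$ over $\Kb$, and put $x=[d/r]_p$. Theorem~\ref{thm:intro} and Proposition~\ref{prop:examples} give
\[ x\ \le\ \delta(r,d)\ \le\ x+(p+2)([r]_p-1)\sqrt{x} \]
for all $r$ and $d$. This determines $\delta(r,d)$ exactly if $r$ is a power of $p$, and asymptotically as $x\to\infty$ for every fixed $r$. We do not determine its exact value in general.

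\medskip

The proof does not compute the Galois group of a prolongation, but finds a large commutative piece of it. Section~\ref{sec:galois} contains the difference Galois theory that we need. It is a set-theoretic version of the theory in \cite{PS}, and applying it to prolongations is in the spirit of \cite{HS}. In Section~\ref{sec:prolongations} we show that the singularity at $t=\theta$ contributes all jets of the Hodge--Pink cocharacter to the Galois group. This is modelled on the fact that Hodge--Tate cocharacters lie in $p$-adic monodromy groups \cite{Sen}. The Galois conjugates of the Hodge--Pink cocharacter were used before in \cite{BCPW} to bound motivic Galois groups of CM motives from below.

Section~\ref{sec:tori} estimates the dimension of the group generated by these jets and their conjugates. Its key step is an inequality for elementary divisors, which we obtain by combining Olson's group ring method \cite{Ols} with the Brauer homomorphism. Section~\ref{sec:examples} gives the examples for the upper bound, and Section~\ref{sec:independence} contains the proof of the main theorem.

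\section{Generalities}

\subsection{Fields and operators}\label{subsec:fields}

We put $z=t-\theta$, $\cO=\Kb[\![z]\!]$ and $\cO_n=\cO/z^{n+1}\cO$. Let $\TT$ be the ring of power series in $t$ over $\CC_\infty$ which converge for $|t|\le1$, and let $\LL$ be the field of meromorphic functions on $\CC_\infty$. The twist $\tau$ fixes $t$ and raises coefficients to the $q$-th power.

Let $\cK$ be an algebraic closure of $\Kb(t)$. Inside $\cK$, let $\cK_0$ be the perfect closure of $\Kb(t)$, and let $\cC$ be the algebraic closure of $\FF_q(t)$. We extend $\tau$ to an automorphism of $\cK$. Minimal polynomials show that the elements fixed by some power of $\tau$ are exactly those of $\cC$. Hence a Zariski closed subset of $\cK^r$ is stable under some power of $\tau$ if and only if it is defined over $\cC$. Varieties and algebraic groups are reduced, and are identified with their sets of points.

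A meromorphic function which is algebraic over $\CC_\infty(t)$ has finitely many poles and polynomial growth, so it is rational. Moreover, $t$ is not a $p$-th power in $\LL$. Therefore $\LL/\Kb(t)$ is a regular extension, that is, $\LL$ and $\cK$ are linearly disjoint over $\Kb(t)$.

Fix a valuation ring $\fo$ of $\cK$ above $\Kb[t]_{(z)}$. It is henselian, with residue field $\Kb$. As $\theta$ is transcendental over $\FF_q$, the ring $\fo$ contains $\cC$, and reduction is an isomorphism $\cC\to\Kb$. Let $\cO^h\subset\fo$ be the henselization of $\Kb[t]_{(z)}$, which we also regard as a subring of $\cO$. For $f\in\cK$ and all sufficiently large $|N|$ we have
\begin{equation}\label{eq:integral}
\tau^N(f)\in\fo,\qquad\text{and }\ \tau^N(f)\in\cO^h\ \text{ if $f$ is separable over }\Kb(t).
\end{equation}
Indeed, the nonzero coefficients of the minimal polynomial of $f$, and its discriminant in the separable case, have only finitely many zeros and poles.

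Let $\partial_t^{(i)}$ be the hyperderivatives with respect to $t$. For a fixed $n\ge0$ we put
\[ \rho(f)=\sum_{i=0}^n\partial_t^{(i)}(f)X^i \mod X^{n+1}. \]
This is the ring homomorphism $\rho_{[n]}$ of \cite{Mau}. It extends uniquely to the separable closure of $\Kb(t)$, it commutes with $\tau$, and it maps $\cO^h$ into $\cO^h[X]/X^{n+1}$. For $f\in\cO^h$, the reduction of $\rho(f)$ is the Taylor expansion of $f$ at $\theta$, written in the variable $X$. We set $R=\cK[X]/X^{n+1}$. For a matrix $\Theta\in\GL_r(\Kb(t))$, the \emph{prolongation} $\rho(\Theta)$ acts on $R^r=\cK^{r(n+1)}$.

For a linear algebraic group $G$ over $\FF_p$, the jet group $J_nG$ is given by $J_nG(B)=G(B[X]/X^{n+1})$. It is the semidirect product of $G$ and a connected unipotent group.

\subsection{$t$-modules and slopes}\label{subsec:slopes}

We refer to \cite{And,HJ} for the basic theory. Let $(E,\Phi)$ be an abelian $t$-module over $\Kb$ of dimension $d$ and rank $r$. Its $t$-motive $\mot=\Hom(E,\GG_a)$ is free of rank $r$ over $\Kb[t]$. We write bases as columns $\mathbf e$, so that $\tau\mathbf e=\Theta\mathbf e$ with $\det\Theta\in\Kb^\times z^d$. Sub-$t$-modules are understood to be connected. They correspond to the saturated $\tau$-stable submodules of $\mot$, and $E\ne0$ is \emph{simple} if it has none except $0$ and $E$.

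For a logarithm $u$ and $m\in\mot$, we have the Anderson generating function
\[ \gen m=\sum_{i\ge0}m\bigl(\exp_E(\dd\Phi_t^{-i-1}u)\bigr)t^i\in\TT . \]
It is $\Kb$-linear in $m$ and satisfies
\begin{equation}\label{eq:agf}
\gen{\tau m}=\tau\gen m,\qquad \gen{tm}=t\gen m+m(\exp_E(u)).
\end{equation}
The function $\gen m$ is meromorphic, with poles at most at the points $\theta^{q^i}$, $i\ge0$. Its principal part at $\theta$ is $\dd m\bigl((\dd\Phi_t-t)^{-1}u\bigr)$, and its residue there is $-\dd m(u)$. So the coefficients of these principal parts generate $\Kb(u)$. Every $\Kb[t]\{\tau\}$-linear map $\mot\to\TT$ arises in this way from a unique period. For these facts see \cite[\S\S2--3]{And}, \cite{Mau2} and \cite[\S4.2]{NP}.

A \emph{difference module} over $\Kb(t)$, or over a purely inseparable extension, is a finite dimensional vector space $M$ with a bijective semilinear action of $\tau$. If this action has matrix $\Theta$, then
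\[ w(M)=\frac{\deg_t\det\Theta}{\dim M} \]
does not depend on the basis. The \emph{slopes} of $M$ are the numbers $w(S)$, where $S$ runs through the composition factors of $M$. So the slopes of $\Kb(t)\otimes\mot$ are the quotients of dimension by rank of the simple subquotients of $E$. If $E$ is pure, they all equal its weight $d/r$, since purity and the weight pass to subquotients \cite{HJ}.

\begin{lem}\label{lem:sl}
A difference module $M$ over $\Kb(t)$ has the same slopes as $\cK_0\otimes M$.
\end{lem}

\begin{proof}
We may assume that $M$ is simple. A composition series of $\cK_0\otimes M$ is defined over some field $L=\Kb(t^{1/p^s})$. Let $S$ be one of its factors over $L$. As a module over $\Kb(t)$, the module $L\otimes M$ is a direct sum of copies of $M$, and hence so is $S$. Restriction of scalars multiplies the dimension by $p^s$ and raises the determinant to the power $p^s$. Therefore $w(S)=w(M)$.
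\end{proof}

\subsection{Specialization}

The ABP-criterion \cite[Thm.~3.1.1, Prop.~3.1.3]{ABP} says the following. Let $g\in\TT^r$ satisfy $\tau^{-1}g=Bg$, where $B\in\Mat_r(\Kb[t])$ and $\det B\in\Kb^\times z^s$ for some $s\ge0$. Then $g$ is entire, and every $\Kb$-linear relation between the entries of $g(\theta)$ is the specialization of a $\Kb[t]$-linear relation between the entries of $g$. We use the following standard consequence.

\begin{prop}\label{prop:abp}
Let $f\in\TT^r$ satisfy $\tau f=\Theta f$, where $\Theta\in\Mat_r(\Kb[t])$ and $\det\Theta\in\Kb^\times z^d$. Then $f$ is meromorphic and $\tau f$ is regular at $\theta$. Every polynomial over $\Kb$ which vanishes at $(\tau f)(\theta)$ is the specialization at $t=\theta$ of a polynomial over $\Kb[t]$ which vanishes at $\tau f$.
\end{prop}

\begin{proof}
The function $\Omega=(-\theta)^{-q/(q-1)}\prod_{i\ge1}(1-t/\theta^{q^i})$ is entire, with $\tau^{-1}\Omega=z\Omega$ and $\Omega(\theta)\ne0$. The vector $g=\Omega^d\,\tau f$ satisfies $\tau^{-1}g=z^d\Theta^{-1}g$, so the criterion gives the assertion for linear forms. Now apply this case to the vector $(1,f,f^{\otimes2},\dots,f^{\otimes m})$, which satisfies an equation of the same kind as $f$.
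\end{proof}

\section{Galois groups of difference equations}\label{sec:galois}

Let $\Theta\in\GL_r(\Kb(t))$. The map
\[ \varphi(y)=\Theta^{-1}\tau(y) \]
acts on $\cK^r$ and on $\GL_r(\cK)$ as a homeomorphism for the Zariski topology. We have $\varphi^N(y)=\Theta_N^{-1}\tau^N(y)$, where $\Theta_N=\tau^{N-1}(\Theta)\cdots\tau(\Theta)\Theta$.

The $\varphi$-stable subquotients of $\cK_0^r$ are the duals of the subquotients of the difference module over $\cK_0$ with matrix $\Theta$, and we assign to them the slopes of the latter. Let $\cW$ be the group of semilinear automorphisms of $\cK^r$ generated by $\varphi$ and by $\Aut(\cK/\Kb(t))$, which acts entrywise. By Galois descent, the $\cW$-stable subspaces of $\cK^r$ correspond to the $\varphi$-stable subspaces of $\cK_0^r$.

\begin{defn}
A closed subset $Y$ of $\cK^r$ or of $\GL_r(\cK)$ is \emph{periodic} if it is nonempty and $\varphi^N(Y)=Y$ for some $N\ge1$.
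\end{defn}

Every periodic set contains a minimal one. Minimal periodic sets are irreducible, because the components of a periodic set are periodic.

\begin{prop}\label{prop:galois}
Let $Z$ be a minimal periodic subset of $\GL_r(\cK)$, and let $a\in Z$.
\begin{enumerate}
\item We have $Z=aH$ for a connected closed subgroup $H$ defined over $\cC$. The minimal periodic sets are the sets $Zc$ with $c\in\GL_r(\cC)$.
\item If $Y\subset\cK^r$ is periodic, then $a^{-1}Y$ is stable under $H$ and defined over $\cC$.
\item The group $\cG=aHa^{-1}$ is normalized by $\cW$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y$ be a periodic subset of $\cK^r$ or of $\GL_r(\cK)$. Since $\varphi(g)^{-1}\varphi(y)=\tau(g^{-1}y)$, the constructible set $Z^{-1}Y$ is stable under a power of $\tau$. So its closure is defined over $\cC$, and its $\cC$-points are dense in it. For such a point $c$, the set $\{g\in Z\mid gc\in Y\}$ is periodic, and hence equal to $Z$. It follows that $ZZ^{-1}Y\subset Y$.

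Taking $Y=Z$, we see that $H=a^{-1}Z$ is a subgroup. It equals $Z^{-1}Z$, so it is defined over $\cC$. If $Y$ is any minimal periodic subset of $\GL_r(\cK)$, we get $Zc\subset Y$ for some $c\in\GL_r(\cC)$. Right multiplication by $c$ permutes the periodic sets, and this proves (1). For $Y\subset\cK^r$ we get $a^{-1}Y=Z^{-1}Y$, which proves (2).

By (1), the group $\cG=ZZ^{-1}$ does not depend on $Z$. As $\varphi(Z)$ is minimal periodic, $\varphi$ normalizes $\cG$. Now choose $N$ with $\tau^N(Z)=\Theta_NZ$. Then $\tau^N$ preserves the field of definition of $Z$ over $\Kb(t)$, and so it preserves its normal closure $L$. The group $\Aut(L/\Kb(t))$ is finite and normalized by $\tau^N$, so it commutes with a power of $\tau^N$. Hence $\gamma(Z)$ is periodic for every $\gamma\in\Aut(\cK/\Kb(t))$. Being irreducible of the same dimension as $Z$, it is minimal. Therefore $\gamma(\cG)=\cG$.
\end{proof}

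\section{Galois groups of prolongations}\label{sec:prolongations}

In this section, $\Theta\in\Mat_r(\Kb[t])$ has determinant in $\Kb^\times z^d$, and $n\ge0$ is fixed. We make two assumptions, which will be arranged in Section~\ref{sec:independence} by raising all entries to a power of $p$. The first one is:

\smallskip
\noindent(A) \emph{The matrix $\Theta$ is block upper triangular, and each diagonal block defines a simple difference module over $\cK_0$.}
\smallskip

Let $w_i$ be the slope of the $i$-th block. We write $g^\sems$ for the block diagonal part of a block triangular matrix $g$.

\begin{lem}\label{lem:reductive}
There are a block diagonal matrix $a\in\GL_r(\cK)$ and a connected reductive group $\Gamma$ of block diagonal matrices such that $a\Gamma$ is a minimal periodic set for $\Theta^\sems$. They can be chosen such that $\Gamma$ is defined and split over $\FF_p$ and has a maximal torus $T$ consisting of diagonal matrices.
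\end{lem}

\begin{proof}
Choose a minimal periodic set $a\Gamma$ among the block diagonal matrices. By Proposition~\ref{prop:galois}(3), the socle of each block as a representation of $a\Gamma a^{-1}$ is $\cW$-stable. By (A) it is the whole block. So $\Gamma$ has a faithful semisimple representation and is reductive. Such a group comes from a split group over $\FF_p$, and so do its irreducible representations \cite[II.2.9]{Jan}. It remains to replace $a$ by $ac$ for a suitable block diagonal $c\in\GL_r(\cC)$.
\end{proof}

The second assumption is:

\smallskip
\noindent(B) \emph{The entries of $a$ are separable over $\Kb(t)$.}
\smallskip

Let $G$ be the group of block upper triangular matrices $g$ with $g^\sems\in\Gamma$. For suitable $N$ we have $\tau^N(a)^{-1}\Theta_Na\in G$. Applying $\rho$, we see that $\rho(a)J_nG$ is periodic for $\rho(\Theta)$. Choose in it a minimal periodic set
\[ Z=\tilde aH,\qquad \tilde a=\rho(a)b,\qquad b\in J_nG(\cK),\quad H\subset J_nG . \]
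The map $g\mapsto g^\sems\bmod X$ sends $Z$ onto a periodic subset of $a\Gamma$. Hence $H$ maps onto $\Gamma$, and the maximal tori of $H$ are maximal in $J_nG$. After replacing $Z$ by $Zc$ with $c\in J_nG(\cC)$, we may assume $T\subset H$. Let $\bar H$ be the image of $H$ in $J_n\Gamma$.

Fix $N\ge1$ with $\varphi^N(Z)=Z$. By \eqref{eq:integral} we can take it so large that $\tau^{\pm N}(a)\in\GL_r(\cO^h)$ and $\tau^{\pm N}(b)\in J_nG(\fo)$. Put
\[ P=\tau^N(a)^{-1}\cdot\Theta_N\,\tau^{-N}(\Theta_N)\cdot\tau^{-N}(a). \]
Periodicity gives $P\in G$ and
\begin{equation}\label{eq:element}
\tau^N(b)^{-1}\,\rho(P)\,\tau^{-N}(b)\in H .
\end{equation}
All twists $\tau^i(\Theta)$ with $i\ne0$ are invertible at $\theta$. So $P$ differs from $\Theta$ by block triangular factors in $\GL_r(\cO^h)$ on both sides. By the Cartan decomposition \cite[4.4.3]{BT}, there is a cocharacter $\mu$ of $T$ with
\begin{equation}\label{eq:cartan}
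P^\sems\in\Gamma(\cO^h)\,\mu(z)\,\Gamma(\cO^h).
\end{equation}
We call $\mu$ the \emph{Hodge--Pink cocharacter}.

\begin{thm}\label{thm:monodromy}
The group $\bar H$ contains $\mu(R^\times)$.
\end{thm}

\begin{proof}
Let $S=\fo[X]/X^{n+1}$. This is a henselian local ring with residue field $\cC$. The element $\rho(z)=z+X$ lies in its maximal ideal and is a unit of $R$. Put $m=\mu(z+X)$. By \eqref{eq:element} and \eqref{eq:cartan}, the group $\bar H$ contains an element $g_1mg_2$ with $g_1,g_2\in\Gamma(S)$.

Choose $s_0\in T(\cC)$ with $\alpha(s_0)\ne1$ for all roots $\alpha$ of $\Gamma$. As $\bar H$ maps onto $\Gamma$, there is $c\in\bar H(\cC)$ such that $g=g_2cg_1\in\Gamma(S)$ reduces to $s_0$. Then $h=g_1mg_2c\in\bar H$ is conjugate to $mg$ in $\Gamma(R)$.

\emph{Step 1: $h$ is conjugate in $\Gamma(R)$ to $ms$ for some $s\in T(S)$.}
Choose positive roots for which $\mu$ is dominant, and let $U^\pm$ be the corresponding unipotent subgroups. On the root group of $\alpha$, the map $y\mapsto m^{-1}ym$ is multiplication by $(z+X)^{-\gen{\alpha,\mu}}$. Hence it is an endomorphism of $U^-$ over $S$, and we get a morphism of smooth $S$-schemes
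\[ f:U^-\times T\times U^+\to\Gamma,\qquad f(y,s,v)=(m^{-1}ym)\,s\,v\,y^{-1}. \]
Consider its differential at the point $(1,s_0,1)$ of the special fibre, translated by $s_0^{-1}$. It is the identity on $\Lie T$ and on $\Lie U^+$. On the root space of a negative root $\alpha$, it is $\alpha(s_0)^{-1}-1$ if $\gen{\alpha,\mu}=0$, and $-1$ otherwise. So $f$ is \'etale at this point, and Hensel's lemma gives an $S$-point with $f(y,s,v)=g$, where $s$ reduces to $s_0$. This means $mg=y(msv)y^{-1}$. For every positive root $\alpha$, the element $\alpha(ms)-1$ is a unit of $S$. Removing the root coordinates of $v$ in the order of increasing height, we can therefore conjugate $msv$ to $ms$ by an element of $U^+(R)$.

\emph{Step 2: $ms\in\bar H$.}
Write $h=\eta\,ms\,\eta^{-1}$ with $\eta\in\Gamma(R)$. We are free to conjugate $h$ within $\bar H$. Since $\bar H$ maps onto $\Gamma$, we may assume $\eta\equiv1\bmod X$. Then $h$ lies in the preimage $T\ltimes\bar H^+$ of $T$, where $\bar H^+$ is the unipotent kernel of $\bar H\to\Gamma$. The component group of this preimage is a $p$-group. So the semisimple part of $h$ lies in the identity component, and can be conjugated into $T$ by an element of $\bar H^+$ \cite[10.6]{Bor}. After this conjugation, $\eta$ commutes with the semisimple part $x=(ms\bmod X)$ of $ms$. But $\alpha(x)\ne1$ for all roots, and $\eta$ lies in the big cell. Hence $\eta\in T(R)$ and $h=ms$.

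\emph{Step 3.}
The quotient $Q=J_nT/(\bar H\cap J_nT)$ is an affine algebraic group over $\cC$. Let $\kappa:\mathbb A^1\to Q$ send $\lambda$ to the class of $\mu(1+\lambda X)$. Since $ms\in\bar H$ and $\mu(z)\in T\subset\bar H$, the point $\kappa(1/z)$ is the class of $s^{-1}$. So it lies in $Q(\fo)$. The coordinates of $\kappa$ are polynomials over $\cC$, and a nonconstant polynomial over $\cC$ does not map $1/z$ into $\fo$. Therefore $\kappa$ is constant, and $\mu(1+\lambda X)\in\bar H$ for all $\lambda\in\cK$. The elements $1+\lambda X$ together with $\cK^\times$ generate $R^\times$.
\end{proof}

We now add the conjugates of $\mu$. In (3) below, $H$ acts on $\cK^r$ through reduction modulo $X$.

\begin{prop}\label{prop:symmetry}
There is a finite group $\Pi$ of automorphisms of $T$ which permutes the characters of $T$ in each block and has the following properties.
\begin{enumerate}
\item $\bar H$ contains $(\pi\mu)(R^\times)$ for every $\pi\in\Pi$.
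\item The cocharacter $\bar\mu=\sum_{\pi\in\Pi}\pi\mu$ acts on the $i$-th block by scalars, with exponent $|\Pi|w_i$.
\item Let $U\subset V'\subset V$ be members of the flag given by the blocks. Suppose that $V'$ is the smallest $\varphi$-stable subspace of $\cK_0^r$ between $U$ and $V$ such that a given number $w$ is not a slope of $V/V'$. Then $V'/U$ is spanned by the $H$-translates of the blocks of slope $w$ in $V/U$.
\end{enumerate}
\end{prop}

\begin{proof}
Take the group $\cW$ attached to $\rho(\Theta)$, and put $\cW'=\tilde a^{-1}\cW\tilde a$. Its elements are semilinear automorphisms of $R^r$ which commute with $X$ and preserve the flag. They normalize $H$ by Proposition~\ref{prop:galois}(3). Let $\cN$ be the normalizer of $T$ in $H\cW'$. Since the maximal tori of $H$ are conjugate, we have $H\cN=H\cW'$.

The group $\cN$ permutes the eigenspaces of $T$ in each block. So it acts on the characters and cocharacters of $T$ through a finite group $\Pi$. Explicitly, if $\sigma\in\cN$ is semilinear for $\gamma\in\Aut(\cK)$ and has image $\pi$, then
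\[ (\pi\mu)(x)=\sigma\,\mu(\gamma^{-1}x)\,\sigma^{-1}\qquad(x\in R^\times). \]
Hence (1) follows from Theorem~\ref{thm:monodromy}.

As $H$ maps onto $\Gamma$, the group $\Pi$ contains the Weyl group of $\Gamma$ \cite[11.20]{Bor}. So $\bar\mu$ is central in $\Gamma$. Its eigenspaces in a block are thus stable under $H$ and $\cN$, and hence under $\cW'$. By (A), there is only one eigenspace in each block. The sum of the exponents of $\pi\mu$ on a block does not depend on $\pi$. By \eqref{eq:cartan}, it is the degree of the determinant of that block of $\Theta$. This proves (2).

By (2), the blocks of slope $w$ in $V/U$ form an eigenspace of $\bar\mu$, so their sum is stable under $\cN$. The span $W$ of its $H$-translates is therefore stable under $\cW'$, and it lies in $V'/U$. Thus $\tilde aW$ comes from a $\varphi$-stable subspace of $V'/U$ over $\cK_0$. This subspace has all the composition factors of slope $w$ of $V/U$, counted with multiplicity. By the minimality of $V'$, we get $W=V'/U$.
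\end{proof}

\section{Prolongations of tori}\label{sec:tori}

Let a finite group $\Pi$ act transitively on a finite set $I$. Let $\bn=(n_i)_{i\in I}$ be a vector of nonnegative integers with mean $w=\frac1{|I|}\sum_in_i>0$. Let $\Lambda\subset\ZZ^I$ be the subgroup generated by the vectors $\pi\bn$ for $\pi\in\Pi$, and let $e_1,\dots,e_s$ be its nonzero elementary divisors.

\begin{lem}\label{lem:divisors}
For every prime $\ell$ we have $\sum_{j=1}^s|e_j|_\ell\ge|w|_\ell$.
\end{lem}

\begin{proof}
Let $\Sigma$ be a Sylow $\ell$-subgroup of $\Pi$. Summing the $\pi\bn$ over representatives $\pi$ of $\Sigma\backslash\Pi$, we obtain $y\in\Lambda$ such that
\[ c:=\sum_{\sigma\in\Sigma}\sigma y=|\Pi|w\cdot(1,\dots,1). \]
For a large integer $m$, let $B$ be the image of $\Lambda$ in $(\ZZ/\ell^m)^I$. It is a sum of cyclic groups of orders $o_j=\ell^m|e_j|_\ell$, and the order of $c$ in $B$ is $o=\ell^m|w|_\ell/|\Sigma|$. The group ring $\FF_\ell[B]$ is isomorphic to $\FF_\ell[X_1,\dots,X_s]/(X_j^{o_j})_j$. So every product of more than $\sum_j(o_j-1)$ elements of its augmentation ideal vanishes.

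Write $x^b$ for the basis element of $\FF_\ell[B]$ belonging to $b\in B$. The Brauer map $\Br:\FF_\ell[B]^\Sigma\to\FF_\ell[B^\Sigma]$ deletes the terms $x^b$ with $b\notin B^\Sigma$. It is a ring homomorphism, because the nontrivial $\Sigma$-orbits on $B\times B$ have length divisible by $\ell$. Consider
\[ f=\prod_{\sigma\in\Sigma}(1-x^{\sigma y})=\sum_{J\subset\Sigma}(-1)^{|J|}x^{\sum_{\sigma\in J}\sigma y}\ \in\ \FF_\ell[B]^\Sigma. \]
For $b\in B^\Sigma$, the subsets $J$ which contribute to $x^b$ are permuted by $\Sigma$. The only subsets fixed by $\Sigma$ are $\emptyset$ and $\Sigma$. Hence $\Br(f)=1-x^c$. Since $(1-x^c)^{o-1}\ne0$, we get $f^{o-1}\ne0$, and so $|\Sigma|(o-1)\le\sum_jo_j$. Dividing by $\ell^m$ and letting $m\to\infty$ gives the claim.
\end{proof}

For $n\ge\max_in_i$, let $D$ be the image of $\Lambda\otimes\cO_n^\times$ in $(\cO_n^\times)^I$. It is a connected algebraic group over $\Kb$, on which $\Pi$ acts.

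\begin{thm}\label{thm:torus}
The dimension $\delta$ of the image of $D$ in $\prod_{i\in I}\cO/z^{n_i}\cO$ satisfies
\[ \delta\ge[w]_p\qquad\text{and}\qquad\delta\ge[w]_\ell/\max_in_i\quad\text{for every prime }\ell. \]
\end{thm}

\begin{proof}
Let $x_{ik}$ be the function on $D$ which gives the coefficient of $z^k$ in the $i$-th component. Then $\delta$ is the transcendence degree of the $x_{ik}$ with $k<n_i$. Let $L_m$ be the field generated over $\Kb$ by all $x_{ik}$ with $k<m$. The group of $e$-th powers in $(\cO/z^m\cO)^\times$ has dimension $\lceil m|e|_p\rceil$. Using a basis of $\ZZ^I$ adapted to $\Lambda$, we find
\[ \trdeg_\Kb L_m=\sum_{j=1}^s\bigl\lceil m|e_j|_p\bigr\rceil . \]

Put $I_k=\{i\mid n_i>k\}$. Choose $B_k\subset I$ such that the $x_{ik}$ with $i\in B_k$ form a transcendence basis of $L_{k+1}/L_k$. Every translate $\pi B_k$ has the same property. By transitivity, the mean of $|\pi B_k\cap I_k|$ over $\pi\in\Pi$ is $|B_k||I_k|/|I|$. So we may assume $|B_k\cap I_k|\ge|B_k||I_k|/|I|$ for all $k$. The functions $x_{ik}$ with $i\in B_k\cap I_k$, for all $k$ together, are algebraically independent. Therefore
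\[ \delta\ \ge\ \frac1{|I|}\sum_k|B_k||I_k|\ =\ \frac1{|I|}\sum_{i\in I}\trdeg_\Kb L_{n_i}\ =\ \frac1{|I|}\sum_{i\in I}\sum_{j=1}^s\bigl\lceil n_i|e_j|_p\bigr\rceil . \]
The right hand side is at least $w\sum_j|e_j|_p$, which is at least $[w]_p$ by Lemma~\ref{lem:divisors}. It is also at least $s|I_0|/|I|$. Here $|I_0|/|I|\ge w/\max_in_i$, and $s\ge|w|_\ell$ by the same lemma.
\end{proof}

\section{Periods of cyclic $t$-motives}\label{sec:examples}

Let $\bn=(n_i)_{i\in\ZZ/r}$ be nonnegative integers with sum $d>0$. Consider the free $\Kb[t]$-module with basis $(m_i)_{i\in\ZZ/r}$ and
\[ \tau m_{i+1}=z^{n_i}m_i . \]
Since $\tau^r$ multiplies each $m_i$ by a monic polynomial of degree $d$, this is the motive of a pure abelian $t$-module $E_\bn$ of rank $r$ and dimension $d$. For $r=1$ it is $C^{\otimes d}$. Choose $c_i\in\Kb^\times$ with $c_{i+1}^q=(-\theta)^{n_i}c_i$. Then the functions
\[ \psi_i=c_i\prod_{j\ge0}\bigl(1-t/\theta^{q^j}\bigr)^{-n_{i+j}}\in\TT \]
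satisfy $\tau\psi_{i+1}=z^{n_i}\psi_i$, and so they come from a nonzero period $u_\bn$. The field $\Kb(u_\bn)$ is generated by the first $n_i$ Taylor coefficients at $\theta$ of the functions $g_i=z^{n_i}\psi_i$.

\begin{prop}\label{prop:examples}
Let $r,d\ge1$, and put $r'=[r]_p$ and $x=[d/r]_p$.
\begin{enumerate}
\item There is a vector $\bn$ with $\trdeg_\Kb\Kb(u_\bn)\le x+(p+2)(r'-1)\sqrt x$.
\item If $p\mid d$, or if $r'>1$ and $d\ge(p+1)r'$, there is a vector $\bn$ with $\trdeg_\Kb\Kb(u_\bn)<d$.
\end{enumerate}
\end{prop}

\begin{proof}
Replacing $\bn$ by $p\bn$ replaces each $g_i$ by $g_i^p$, up to a factor in $\Kb^\times$. This does not change the transcendence degree. It settles (2) for $p\mid d$, and allows us to assume $p\nmid d$, so that $d=r'x$.

Let $b\ge0$ satisfy $p^b\le x$. Choose the integer $m$ with $x-p^b<m\le x$ and $r'm\equiv d\bmod p^b$. Let $J\subset\ZZ/r$ be the subgroup of order $r'$, and put
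\[ n_0=d-(r'-1)m,\qquad n_i=m\ \ (0\ne i\in J),\qquad n_i=0\ \ (i\notin J). \]
Then $n_0\ge m$, and modulo $p^b$ the vector $\bn$ is invariant under translation by $J$. So $g_i/g_0$ is a power series in $z^{p^b}$ for each $i\in J$, and
\[ \trdeg_\Kb\Kb(u_\bn)\le n_0+(r'-1)\lceil m/p^b\rceil . \]
For (2) take $b=1$. Then $m\ge2$, and the right hand side is less than $d$. For (1) with $x\ge1$, take $p^b\le\sqrt x<p^{b+1}$. Then $n_0\le x+(r'-1)\sqrt x$ and $\lceil m/p^b\rceil\le(p+1)\sqrt x$. For $x<1$, the trivial bound $d=x+(r'-1)x$ suffices.
\end{proof}

\section{Algebraic independence of periods}\label{sec:independence}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $E$ be an abelian $t$-module over $\Kb$, and let $u$ be a logarithm which does not lie in the Lie algebra of a proper sub-$t$-module. Let $d$ and $r$ be the dimension and the rank of a simple subquotient of $E$. Then
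\[ \trdeg_\Kb\Kb(u)\ge[d/r]_p . \]
If $\dd\Phi_t$ is scalar, then $\trdeg_\Kb\Kb(u)\ge[d/r]_\ell$ for every prime $\ell$.
\end{thm}

\begin{rem}\label{rem:pure}
The hypothesis on $u$ can always be met by passing to a minimal sub-$t$-module whose Lie algebra contains $u$. Hence, if $E$ is simple or pure, the inequalities hold for every nonzero logarithm, with $d$ and $r$ the dimension and the rank of $E$ itself.
\end{rem}

We will degenerate twice, using the following observation.

\begin{lem}\label{lem:limit}
Let $Y$ be an irreducible variety and $f:\mathbb A^1\times Y\to\mathbb A^m$ a morphism. If $\dim f(\epsilon,Y)\le\delta$ for all $\epsilon\ne0$, then $\dim f(0,Y)\le\delta$.
\end{lem}

\begin{proof}
The closure of the image of $(\epsilon,y)\mapsto(\epsilon,f(\epsilon,y))$ is irreducible of dimension at most $\delta+1$. Its fibre over $\epsilon=0$ is a proper closed subset.
\end{proof}

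The main part of the proof is the following statement about functions.

\begin{prop}\label{prop:functions}
Let $\sN\subset\TT$ be a finitely generated $\Kb[t]$-module with $z^e\sN\subset\tau\sN\subset\sN$ for some $e\ge1$. Let $\delta$ be the transcendence degree over $\Kb$ of the coefficients of the principal parts at $\theta$ of the elements of $\sN$. Then every slope $w>0$ of $\Kb(t)\otimes\sN$ satisfies
\[ \delta\ge[w]_p\qquad\text{and}\qquad\delta\ge[w]_\ell/e\quad\text{for every prime }\ell\ne p. \]
\end{prop}

\begin{proof}
Let $\psi\in\TT^r$ be a basis of $\sN$. Then $\tau\psi=\Theta\psi$, where $\Theta$ and $z^e\Theta^{-1}$ have entries in $\Kb[t]$. By Proposition~\ref{prop:abp}, the entries of $\psi$ lie in $\LL$. By linear disjointness, they are linearly independent over $\cK$.

\emph{Step 1: Choice of a flag.}
We consider $\varphi$-stable subspaces of $V_0=\cK_0^r$. By Lemma~\ref{lem:sl}, $w$ is a slope of $V_0$. Let $U$ be the largest $\varphi$-stable subspace which does not have the slope $w$. Then every nonzero $\varphi$-stable subspace of $V_0/U$ has the slope $w$.

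Suppose that $V_j\supsetneq U$ has been defined and that $V_j/U$ has more than one slope. Choose a simple quotient of $V_j/U$. The largest or the smallest slope of $V_j/U$ differs from the slope of this quotient; call it $v_j$. Let $V_{j+1}$ be the smallest $\varphi$-stable subspace between $U$ and $V_j$ such that $v_j$ is not a slope of $V_j/V_{j+1}$. Then $U\subsetneq V_{j+1}\subsetneq V_j$. The process ends with a space $V_k$ such that $V_k/U$ has only one slope, which must be $w$. We refine the chain $V_0\supset\dots\supset V_k\supset U$ to a composition series.

Raising all entries of $\psi$ and $\Theta$ to the $p$-th power leaves $\delta$ unchanged, and it multiplies $e$ and all slopes by $p$. So it does not affect the assertion. After doing this several times, the composition series is defined over $\Kb(t)$, and after a change of basis over $\Kb[t]$ assumption (A) holds. Choose $a$ and $\Gamma$ as in Lemma~\ref{lem:reductive}. Taking further $p$-th powers, now also of the entries of $a$, preserves $\Gamma$ and gives (B). We use the notation of Section~\ref{sec:prolongations}, with $n=e$.

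\emph{Step 2: Specialization.}
Let $Y^{\rm fun}\subset R^r$ be the zero set of the polynomials over $\cK$ which vanish at $\rho(\psi)$. It is irreducible, and it satisfies $\tau(Y^{\rm fun})=\rho(\Theta)Y^{\rm fun}$. By Proposition~\ref{prop:galois}(2), the variety $Y=\tilde a^{-1}Y^{\rm fun}=Z^{-1}Y^{\rm fun}$ is stable under $H$ and defined over $\cC$, and it satisfies $\tau^N(Y)=Y$. Its image modulo $X$ spans $\cK^r$, because the entries of $\psi$ are linearly independent.

From now on we identify $\cC$ with $\Kb$ by reduction, and $X$ with $z$. Thus $Y\subset\cO_n^r$ and $H\subset G(\cO_n)$. Let $\beta\in G(\cO)$ lift the reduction of $\tau^N(b)$, and put $\Theta^+=\Theta_N\Theta^{-1}\in\GL_r(\cO^h)$. For $y\in Y(\cC)$, the point
\[ \rho(\Theta^+)^{-1}\,\tau^N(\tilde a)\,y \]
lies in $\tau(Y^{\rm fun})$ and has coordinates in $\fo$. Its reduction is $By$, where $B=(\Theta^+)^{-1}\tau^N(a)\beta\in\GL_r(\cO)$. Apply Proposition~\ref{prop:abp} to $\rho(\psi)$ and $\rho(\Theta)$. It shows that $By$ satisfies every polynomial relation over $\Kb$ which holds between the Taylor coefficients of order at most $n$ of $\tau\psi$ at $\theta$.

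The class of $\tau\psi=\Theta\psi$ modulo $\Theta$ is a $\Kb$-linear function of the principal part of $\psi$. So the image of $BY$ in $\cO^r/\Theta\cO^r$ has dimension at most $\delta$. We have $B^{-1}\Theta\cO^r=Q\cO^r$ with $Q=\beta^{-1}P$. Hence the image of $Y$ in $\cO^r/Q\cO^r$ has dimension at most $\delta$.

\emph{Step 3: Reduction to one block.}
Let $W$ be the quotient of two members of the flag, now regarded over $\Kb$, and let $Q_W$ be the endomorphism of $W\otimes\cO$ induced by $Q$. Call $W$ \emph{good} if $W\otimes\cO_n$ contains an irreducible closed $H$-stable subset $Y_W$ with the following two properties:
\begin{itemize}
\item the image of $Y_W$ modulo $z$ spans $W$;
\item the image of $Y_W$ in the cokernel of $Q_W$ has dimension at most $\delta$.
\end{itemize}
By Step 2, $V_0$ is good. By the snake lemma, forming the cokernel of $Q_W$ is exact in $W$. In particular, quotients of good spaces by members of the flag are good, and so $V_0/U$ is good.

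Suppose that $W=V_j/U$ is good and $j<k$. Let ${\rm pr}$ be the projection of $W$ onto the sum of its blocks of slope $v_j$. Recall that $v_j$ is the largest or the smallest slope of $W$. By Proposition~\ref{prop:symmetry}(2), for one choice of sign the family
\[ \lambda(\epsilon)=\bigl(\epsilon^{-|\Pi|v_j}\,\bar\mu(\epsilon)\bigr)^{\pm1} \]
of endomorphisms of $W$ extends to $\epsilon=0$, with $\lambda(0)={\rm pr}$. For $\epsilon\ne0$, the set $H\lambda(\epsilon)Y_W$ is a scalar multiple of $Y_W$, because $T\subset H$. We apply Lemma~\ref{lem:limit} to $H\times Y_W$. It shows that the image of $H\,{\rm pr}(Y_W)$ in the cokernel of $Q_W$ has dimension at most $\delta$. This set is irreducible and lies in $(V_{j+1}/U)\otimes\cO_n$. Modulo $z$ it spans $V_{j+1}/U$, by Proposition~\ref{prop:symmetry}(3). Taking its closure, we see that $V_{j+1}/U$ is good.

By induction $V_k/U$ is good, and so is its simple quotient given by the flag. We have found a good space $W$ which consists of a single block of slope $w$.

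\emph{Step 4: Reduction to a torus.}
By \eqref{eq:cartan} we can write $Q^\sems=g\mu(z)g'$ with $g,g'\in\Gamma(\cO)$. Choose $h\in\bar H$ such that $\gamma(z)=g^{-1}h$ is congruent to $1$ modulo $z$. As $Y_W$ is irreducible and spans $W$ modulo $z$, it contains a point $y(z)$ such that no coordinate of $y(0)$ vanishes.

Let $D'$ be the connected group generated by the $(\pi\mu)(\cO_n^\times)$ for $\pi\in\Pi$. It lies in $\bar H$ by Proposition~\ref{prop:symmetry}(1). Consider the maps
\[ f_\epsilon:D'\to(W\otimes\cO)/\mu(z)(W\otimes\cO),\qquad f_\epsilon(x)=\gamma(\epsilon z)\,x\,y(\epsilon z). \]
Since $hD'y\subset Y_W$, the image of $f_1$ has dimension at most $\delta$. For $\epsilon\ne0$, the substitution $z\mapsto\epsilon z$ preserves $D'$ and $\mu(z)(W\otimes\cO)$, so the same holds for $f_\epsilon$. By Lemma~\ref{lem:limit}, it also holds for $f_0:x\mapsto x\,y(0)$.

Let $I$ be a $\Pi$-orbit of characters of $T$ on $W$, and put $n_\chi=\gen{\chi,\mu}$ for $\chi\in I$. We have $0\le n_\chi\le e$, because $P$ and $z^eP^{-1}$ are integral. The mean of the $n_\chi$ is $\gen{\chi,\bar\mu}/|\Pi|=w$. Select one coordinate of $W$ for each $\chi\in I$. In these coordinates, and up to nonzero scalar factors, the image of $f_0$ is the image of the group $D$ of Theorem~\ref{thm:torus}. That theorem gives both inequalities.
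\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Put $\sN=\Kb[t]+\{\gen m\mid m\in\mot\}$. By \eqref{eq:agf}, the map $m\mapsto\gen m$ is a $\Kb[t]\{\tau\}$-linear surjection $\mot\to\sN/\Kb[t]$. So Proposition~\ref{prop:functions} applies to $\sN$, with $\delta=\trdeg_\Kb\Kb(u)$, and with $e=1$ if $\dd\Phi_t$ is scalar. It remains to show that $d/r$ is a slope of $\Kb(t)\otimes\sN$. For this it suffices that
\[ \mot'=\{m\in\mot\mid\gen m\in\Kb(t)\} \]
is zero. This is a saturated $\tau$-stable submodule. As it is finitely generated, the functions $\gen m$ with $m\in\mot'$ have only finitely many poles altogether. This set of poles is stable under $x\mapsto x^q$, so it does not contain $\theta$. Hence $\dd m(u)=0$ for all $m\in\mot'$. This says that $u$ lies in the Lie algebra of the sub-$t$-module with motive $\mot/\mot'$. By hypothesis, $\mot'=0$.
\end{proof}

We turn to general coefficient rings, for which we again refer to \cite{HJ}. Let $F$ be a global function field with constant field $\FF_q$, and let $A$ be the ring of its elements which are regular outside a place $\infty$. Now $K$ denotes a copy of $F$, and $\Kb$ and $\CC_\infty$ are formed from $K$ and $\infty$. Ranks are taken over $A$.

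\begin{thm}\label{thm:general-A}
Theorem~\ref{thm:main} holds for abelian Anderson $A$-modules over $\Kb$, with sub-$A$-modules in place of sub-$t$-modules. For its last assertion, $A$ is assumed to act on $\Lie(E)$ by scalars.
\end{thm}

\begin{proof}
Let $\ell$ be the prime in question. The motive $\mot$ is a projective module over $A_\Kb=\Kb\otimes A$, and $\mot/\tau\mot$ is supported at the point $o$ given by the identification of $F$ with $K$. We first construct generating functions on the curve, and then take their traces along a map whose degree is a power of $\ell$.

Choose a separating element $t_0\in A$, and form the functions $\gen m$ for $E$ regarded as a $t_0$-module. Let $a_1=1,a_2,\dots$ be a basis of $A$ over $\FF_q[t_0]$. Let $(a_i^*)$ be the dual basis for the trace form, multiplied by a nonzero element of $\FF_q[t_0]$ such that it lies in $A$. Then
\[ \xi(m)=\sum_ia_i^*\gen{a_im} \]
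is a meromorphic function on the analytic curve attached to $\Spec(\CC_\infty\otimes A)$. The map $\xi$ commutes with $\tau$. It is $A_\Kb$-linear modulo $A_\Kb$, since $\sum aa_i^*\otimes a_i=\sum a_i^*\otimes aa_i$ for all $a\in A$. The coefficients of the principal part of $\xi(m)$ at $o$ lie in $\Kb(u)$.

All poles of the functions $\xi(m)$ lie above the points $t_0(o)^{q^i}$ with $i\ge0$. If $x\ne o$ is a pole of one of them, then $\tau^{-1}x$ is also a pole of one of them, because $\mot$ and $\tau\mot$ agree locally at $x$. So the only poles are at the points $\tau^io$ with $i\ge0$.

For large $k$ there is a place $\infty'\ne\infty$ of degree $\ell^k-\deg\infty$. By Riemann--Roch, there is $t\in F$ with polar divisor $\infty+\infty'$. Then $F/\FF_q(t)$ is separable of degree $\ell^k$, and $\theta=t(o)$ satisfies $|\theta|>1$. Let $A'\supset A$ be the integral closure of $\FF_q[t]$ in $F$. The trace along $t$ gives a $\Kb[t]\{\tau\}$-linear map
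\[ \Xi:A'\otimes_A\mot\to\TT/\Kb[t],\qquad f\otimes m\mapsto\Tr\bigl(f\xi(m)\bigr). \]
Let $\sN\subset\TT$ be the preimage of its image. Proposition~\ref{prop:functions} applies to $\sN$, with $e=1$ in the scalar case. The only possible pole of $\xi(m)$ above $\theta$ is $o$, so $\delta\le\trdeg_\Kb\Kb(u)$.

Extend $\Xi$ to a map $M\to\LL/\Kb(t)$, where $M$ is the generic fibre of $\mot$. Let $(f_i)$ be a basis of $F/\FF_q(t)$, and let $M'$ be the intersection of the kernels of the maps $\Xi\circ f_i$. It is stable under $F$ and $\tau$. For $m\in M'\cap\mot$, the nondegeneracy of the trace form shows that $\xi(m)$ is a rational function over $\Kb$. Hence so is $\gen m$. As in the previous proof, we conclude that $M'=0$. So every slope of $M$ over $\Kb(t)$ is a slope of $\Kb(t)\otimes\sN$.

Finally, let $S$ be the subquotient of $M$ which belongs to the given simple subquotient of $E$. It is the sum of the $F$-translates of any simple submodule over $\Kb(t)$. So its only slope is $w=d/(r\ell^k)$, and we have $[w]_\ell=[d/r]_\ell$.
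\end{proof}

We end with the cases in which the bound equals the dimension.

\begin{cor}\label{cor:independence}
Let $E$ be a simple or pure abelian $t$-module, or Anderson $A$-module, over $\Kb$ of rank $r$ and dimension $d$. The $d$ coordinates of every nonzero logarithm of $E$ are algebraically independent over $\Kb$ in each of the following cases.
\begin{enumerate}
\item The rank $r$ is a power of $p$, and $p\nmid d$.
\item The coefficient ring acts on $\Lie(E)$ by scalars, $r$ is a power of a prime $\ell$, and $\ell\nmid d$.
\end{enumerate}
Conversely, let $d\ge(p+1)[r]_p$. If the conclusion holds for the nonzero periods of all pure $t$-modules of rank $r$ and dimension $d$ over $\Kb$, then $r$ and $d$ satisfy {\rm(1)}.
\end{cor}

\begin{proof}
In case (1) we have $[d/r]_p=d$, and in case (2) we have $[d/r]_\ell=d$. So the independence follows from Theorems~\ref{thm:main} and~\ref{thm:general-A}, by the argument of Remark~\ref{rem:pure}. The converse is Proposition~\ref{prop:examples}(2).
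\end{proof}

\end{document}
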